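# Splitting Brauer classes by abelian torsors: an exact criterion and dimension bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho and Lieblich proved that every Brauer class is split by a torsor under an abelian variety. We determine exactly when the Albanese torsor of a splitting curve splits the class. We show that dimension $O(n^{3/2})$ suffices for a class of index $n$ over any field, and we extend the existence theorem to torsors under all connected reductive groups. We also compute the exact minimal dimension for the classes studied by Reichstein and Scavia. As a consequence, for every non-squarefree $n\neq4$ there is a class of index $n$ that no genus one curve splits.

## 1. Introduction

An *abelian torsor* over a field $K$ is a torsor $X$ under an abelian variety. It *splits* $\alpha\in\operatorname{Br}K$ if $\alpha_{K(X)}=0$, or equivalently $\alpha_X=0$. It splits a torsor $Y$ under an algebraic group if $Y(K(X))\neq\emptyset$. Write $\operatorname{sd}(\alpha)$ for the least dimension of an abelian torsor that splits $\alpha$.

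### Previous results

Ho and Lieblich [HL] proved that $\operatorname{sd}(\alpha)$ is finite. They showed that if a curve $C$ of positive genus splits $\alpha$ and $\operatorname{ind}\alpha\not\equiv2\pmod4$, then $\operatorname{Alb}_C=\operatorname{Pic}^1_C$ splits $\alpha$. In the excluded case this can fail, and they add a genus one factor.

For index $n$, their curves have genus $1+\frac12n^{n-1}(n-3)$. One can instead apply their theorem to plane sections of the reduced norm hypersurface (compare [VdB]). This gives $\operatorname{sd}(\alpha)\le\binom{n-1}2+1$, which we take as the benchmark over general fields.

Antieau and Auel [AA] gave another existence proof, using isogenies with kernel $\mu_m$. They also treated even-dimensional quadratic forms of trivial discriminant. Genus one curves are known to suffice for index at most $5$ [dJH], for cyclic classes when a suitable full level structure exists [AA, Theorem C], and over number fields [AAS].

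In the other direction, let $k$ be algebraically closed and let $p\ne\operatorname{char}k$ be prime. Reichstein and Scavia [RS] considered
$$\alpha_r=(t_1,t_2)_p+\dots+(t_{2r-1},t_{2r})_p\in\operatorname{Br}k((t_1))\cdots((t_{2r})).$$
They proved $\operatorname{sd}(\alpha_r)>g$ if $r\ge5g^2+2g$ for odd $p$, or if $r\ge9g^2+2g-1$ for $p=2$. For $g=1$ they obtained counterexamples of index $p^6$ ($p$ odd) and $2^7$. Ofek, Reichstein and Scavia [ORS] extended these obstructions to other groups, with the same thresholds.

### New results

Curves are smooth, projective and geometrically connected. The *period* of a curve is the least positive degree of a Galois-invariant divisor class.

**Theorem 1.** Let $C$ be a curve of genus $g\ge1$ that splits $\alpha$. Then $\operatorname{Alb}_C$ splits $\alpha$ if and only if $\alpha$ has odd period or $C$ has even period. If it does not, then $g$ is even and $\operatorname{ind}\alpha\equiv2\pmod4$.

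A field $k$ is *large* if it is existentially closed in $k((z))$ [P]. Examples are algebraically closed fields, $\mathbf R$, $\mathbf Q_p$ and Laurent series fields.

**Theorem 2.** Let $\alpha\in\operatorname{Br}K$ have period $m>1$ and index $n$.

- (a) If $\operatorname{char}K=0$, then $\operatorname{sd}(\alpha)\le n\sqrt m$.
- (b) If $\operatorname{char}K=\ell>0$, then $\operatorname{sd}(\alpha)\le n\lceil2\log_\ell m\rceil$.
- (c) If $K$ contains a large field, then $\operatorname{sd}(\alpha)\le n-1$.

**Theorem 3.** Let $G$ be a connected reductive group of absolute rank $r$ over any field $K$. Every $G$-torsor is split by an abelian torsor whose dimension is bounded in terms of $r$ alone. If $K$ contains a large field, dimension at most $2r$ suffices, and at most $r$ if $G$ is quasi-split.

**Theorem 4.** Over $k((t_1))\cdots((t_{2r}))$, and also over $k(t_1,\dots,t_{2r})$,
$$\operatorname{sd}(\alpha_r)=\begin{cases}r&\text{if $p$ is odd},\\ \lceil r/2\rceil&\text{if }p=2.\end{cases}$$

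Thus the lower bound of order $\sqrt r$ in [RS] is replaced by the exact value. Taking $G=\mathrm{PGL}_2^r$ shows that the bound $r$ in Theorem 3 is optimal up to a factor of $2$.

**Theorem 5.** For every non-squarefree $n\ne4$, there is a Brauer class of index $n$ over $\mathbf C(t_1,\dots,t_6)$ that is not split by any genus one curve.

This includes the indices $8$, $9$ and $12$. Index $4$ must be excluded, by [dJH]. By [AA, Theorem C], a counterexample of squarefree index over a field containing $\mathbf C$ would produce a noncyclic division algebra of prime degree.

We do not determine the worst-case growth of $\operatorname{sd}(\alpha)$ in the index. Our lower bounds are logarithmic in $n$ and our upper bounds are polynomial.

Cohomology of group schemes is fppf cohomology throughout.

## 2. Proof of Theorem 1

Let $K_s$ be a separable closure of $K$. For a smooth projective geometrically connected variety $V$, there is a functorial exact sequence
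$$\operatorname{Pic}V\to(\operatorname{Pic}V_{K_s})^{\operatorname{Gal}}\xrightarrow{\ \delta_V\ }\operatorname{Br}K\to\operatorname{Br}V.\tag{1}$$

Put $X=\operatorname{Pic}^1_C$. Restriction along $C\to X$ is an isomorphism on $\operatorname{Pic}^0$. The theta class $\theta\in\operatorname{NS}(X_{K_s})$ is Galois-invariant and has degree $g$ on $C$. Hence restriction gives a Galois-equivariant isomorphism
$$\{L\in\operatorname{Pic}X_{K_s}:[L]\in\mathbf Z\theta\}\ \cong\ \{s\in\operatorname{Pic}C_{K_s}:g\mid\deg s\}.$$
This is the comparison made in [HL, §3], but it requires no assumption on the rest of the Néron–Severi group.

Write $\alpha=\delta_C(s)$, and suppose that $\deg s$ is even or $g$ is odd. Adding a multiple of the canonical class does not change $\delta_C(s)$. Since $2g-2\equiv-2\pmod g$, we can therefore arrange that $g\mid\deg s$. Then $s$ lifts to an invariant class on $X$, so $X$ splits $\alpha$.

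If $C$ has even period, $\deg s$ is automatically even. If $\alpha$ has odd period $m$, replace $s$ by $(m+1)s$, which has even degree. This proves sufficiency.

For necessity we argue as in [HL, §4]. Suppose that $X$ splits $\alpha$ and that $C$ has odd period $P$. Multiplication by $P$ is a finite map $X\to\operatorname{Pic}^P_C$ of degree $P^{2g}$. Hence $\operatorname{Pic}^P_C$ splits $P^{2g}\alpha$. This smooth variety has a $K$-point, so $P^{2g}\alpha=0$ and $\alpha$ has odd period.

Finally, if $X$ does not split $\alpha$, we have shown that $g$ and the period of $\alpha$ are both even. Since $\operatorname{ind}\alpha$ divides $2g-2$, it is congruent to $2$ modulo $4$. ∎

## 3. Rational torsion in small dimension

Let $b_K(m)$ be the least dimension of an abelian variety over $K$ with a rational point of order $m$. Dualizing the quotient by such a point gives an abelian variety of the same dimension containing $\mu_m$. Taking products shows that $b_K(mm')\le b_K(m)+b_K(m')$ for coprime $m,m'$.

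**Proposition 6.** Let $m>1$.

- (a) If $\operatorname{char}K=0$ and $m$ is a prime power, then $b_K(m)\le\sqrt m$.
- (b) If $\operatorname{char}K=\ell>0$, then $b_K(m)\le\lceil2\log_\ell m\rceil$.
- (c) If $K$ contains a large field, then $b_K(m)=1$.

Part (a) rests on the next lemma. Its construction follows the method of Flynn [F] and Leprévost [L], who obtained torsion of order quadratic in the genus from two explicit functions on a hyperelliptic curve. The orders with $\epsilon=0$ below are essentially those of Flynn's sequences. The case $\epsilon=1$ supplies the remaining orders that we need.

**Lemma 7.** Let $m=h^2+j$, where $h\ge2$, $0\le j<2h$ and $j\ne h$. There is a curve of genus $h-1$ over $\mathbf Q$ whose Jacobian has a rational point of order $m$.

*Proof.* Put $\epsilon=0$ if $j<h$, and $\epsilon=1$ if $j>h$. Define
$$c=h-1+\epsilon,\qquad d=c+2,\qquad b=hd-m,\qquad e=d-b-2\epsilon.$$
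These integers are positive, since $(b,e)=(h-j,\,j+1)$ if $\epsilon=0$ and $(b,e)=(2h-j,\,j-h)$ if $\epsilon=1$.

For a small positive rational number $\tau$, put $t=1+\tau$ and
$$U=\tau^d(x/t)^c,\qquad V=x^e(x-1)^b(x-t)^{2\epsilon},\qquad W=(x-1)^d.$$
Then $U(t)=W(t)$, and $V,W$ are monic of degree $d$. Let $C$ be the smooth projective model of
$$y^2+(U+V-W)y+UV=0.\tag{2}$$

**Step 1: the genus.** The discriminant of (2) is
$$\Delta=(U+V-W)^2-4UV=\prod_{\pm,\pm}\bigl(\sqrt U\pm\sqrt V\pm\sqrt W\bigr).$$
It is symmetric in $U,V,W$. It has degree at most $2c+2=2h+2\epsilon$ and is divisible by $(x-t)^{2\epsilon}$. To show that $C$ has genus $h-1$, it therefore suffices to find $2h$ simple complex zeros of $\Delta$ for small $\tau$.

We use the following observation as $\tau\to0$. Suppose that on a disc, after a common rescaling, one of $U,V,W$ is nowhere zero and tends uniformly to $0$. Suppose the other two tend uniformly to nowhere zero functions whose difference has a simple zero at the centre. Then $\Delta$ has two simple zeros tending to the centre. Indeed, by Rouché's theorem, two of the four factors each have one simple zero near the centre, and the other two have none. These two zeros are distinct because the small function is nowhere zero.

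We now look at three scales.

1. In the coordinate $x$, we have $U\to0$ and $V-W\to(x-1)^{d-e}(x^e-(x-1)^e)$. The last factor has $e-1$ simple roots, all different from $0$ and $1$. This gives $2(e-1)$ simple zeros of $\Delta$.
2. Put $x=1+\tau^{1+e/b}\xi$. Then $\tau^{-d}(U,V,W)\to(1,\xi^b,0)$. The $b$th roots of unity give $2b$ simple zeros.
3. If $\epsilon=1$, put $x=t+\tau^{1+e/2}\xi$. Then $\tau^{-d}(U,V,W)\to(1,\xi^2,1)$, so $\tau^{-2d}\Delta\to\xi^2(\xi^2-4)$. This gives two simple zeros, near $\xi=\pm2$.

The three sets of zeros are disjoint, because $|x-1|$ has order $1$, $\tau^{1+e/b}$ and $\tau$ on them respectively. Their total number is $2(e-1+b+\epsilon)=2h$, as required. Fix such a $\tau$.

**Step 2: a point killed by $m$.** Let $D_a$ be the pullback of $a\in\mathbf P^1$ under $x$. At $x=0$ and $x=1$, equation (2) has two distinct rational roots. Write $D_0=P_0+Q_0$ and $D_1=P_1+Q_1$, where $y$ vanishes at $P_0$ and $P_1$.

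The functions $y$ and $y+U$ are integral over $\mathbf Q[x]$, with norms $UV$ and $UW$. The function $y/(x-t)^\epsilon$ is integral with unit norm at $x=t$. The same holds for $y/x^{c+1}$ and $(y+U)/x^{c+1}$ at $x=\infty$. Consequently
$$\begin{aligned}\operatorname{div}(y)&=(c+e)P_0+bP_1+\epsilon D_t-(c+1)D_\infty,\\ \operatorname{div}(y+U)&=cP_0+dQ_1-(c+1)D_\infty.\end{aligned}$$
The definitions give $m=hd-b=c+e+hc$ and $m+b+\epsilon=(c+1)(h+1)$. Hence
$$\operatorname{div}\frac{y\,(y+U)^h}{x^m(x-1)^b(x-t)^\epsilon}=m(Q_1-Q_0).$$
So the rational point $\eta=[Q_1-Q_0]$ is killed by $m$.

**Step 3: the exact order.** The divisor of $y+U$ gives $[P_0-Q_0]=d\eta$. The relation $D_0\sim D_1$ then gives $[P_1-Q_0]=(d-1)\eta$. Thus every degree zero divisor supported on these four points has class in $\langle\eta\rangle$.

Put $g=h-1$. There are $h^2$ pairs $(i_0,i_1)\in\mathbf Z^2$ such that $g-|i_0|-|i_1|$ is even and nonnegative. For each pair, choose an effective divisor of degree $g$ supported on the four points, in which the multiplicity of $P_a$ minus that of $Q_a$ is $i_a$ for $a=0,1$.

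By the Castelnuovo–Severi inequality, every function of degree at most $g$ on $C$ lies in $\mathbf C(x)$. Such a function has the same order at $P_a$ and $Q_a$. Our $h^2$ divisors are therefore pairwise inequivalent. The order of $\eta$ is at least $h^2>m/2$, so it equals $m$. ∎

*Proof of Proposition 6.* (a) Take $h=\lfloor\sqrt m\rfloor$. Lemma 7 applies unless $h=1$, $m=h(h+1)$ or $m=h(h+2)$. The only prime powers excluded are $2$, $3$ and $8$. These orders occur on elliptic curves over $\mathbf Q$.

(b) Put $s=\lceil2\log_\ell m\rceil$ and $q=\ell^s\ge m^2$. The congruence $a\equiv q+1\pmod m$ has two solutions in $[-m,m]$ that differ by $m$. At least one is prime to $\ell$: otherwise $\ell\mid m$, which forces $a\equiv1\pmod\ell$.

Whenever $\ell\nmid a$ and $|a|\le2\sqrt q$, there is an elliptic curve $E/\mathbf F_q$ with $E(\mathbf F_q)$ cyclic of order $q+1-a$ [R]. Its Weil restriction to $\mathbf F_\ell$ has dimension $s$ and a rational point of order $m$. Extend scalars to $K$.

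(c) Let $k\subset K$ be large. On the Tate curve $\mathbf G_m/z^{m\mathbf Z}$ over $k((z))$, the point $z$ has order $m$. The existence of a nonsingular Weierstrass equation with a point of order $m$ is an existential statement. It therefore holds over $k$, and so over $K$. ∎

## 4. Proofs of Theorems 2 and 3

The first lemma is a quantitative form of the isogeny method of [AA]. We claim no novelty for its mechanism.

**Lemma 8.** If $\alpha$ has period $m$ and index $n$, then $\operatorname{sd}(\alpha)\le n\,b_K(m)$.

*Proof.* Choose a separable splitting field $L/K$ of degree $n$, and an abelian variety $B\supset\mu_m$ of dimension $b_K(m)$. Put $A=R_{L/K}B_L$ and regard $\alpha$ as an element of $H^2(K,\mu_m)$.

The inclusion $\mu_m\subset A$ factors through $R_{L/K}\mu_m$. The class $\alpha$ dies in $H^2(K,R_{L/K}\mu_m)=H^2(L,\mu_m)$, hence in $H^2(K,A)$. It is therefore the boundary of the class of a torsor $X$ under $A/\mu_m$. Since $X$ is trivial over $K(X)$, so is $\alpha$. ∎

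**Lemma 9.** Let $T$ be a $K$-torus split by a Galois extension of degree $h$. Every $T$-torsor $Y$ is split by an abelian torsor of dimension $b_K(h^2)\dim T$.

*Proof.* By restriction and corestriction, $h$ kills $H^1(K',T)$ for every field extension $K'/K$. In particular, $Y$ is induced by a $T[h]$-torsor $Z$.

Choose $B\supset\mu_{h^2}$ of dimension $b_K(h^2)$. Let $A=B\otimes X_*(T)$ be the twist of $B^{\dim T}$ by the Galois action on the cocharacter lattice. It contains $\mu_{h^2}\otimes X_*(T)=T[h^2]$. Put
$$A_1=A/T[h],\qquad A_2=A/T[h^2],\qquad K'=K(A_2).$$

Identify $T[h^2]/T[h]$ with $T[h]$ by multiplication by $h$. Then $A_1\to A_2$ is a $T[h]$-torsor. Let $a\in H^1(K',T[h])$ be the class of its generic fibre. The image of $a$ in $H^1(K',T)$ is $h$ times the class induced by $A\to A_2$, so it is zero.

Let $X=A_1\times^{T[h]}Z$, a torsor under $A_1$. The map $X\to A_2$ is a $T[h]$-torsor with generic class $a+[Z]$. This class dies over $K(X)$, and its image in $H^1(K',T)$ is $[Y]$. Thus $X$ splits $Y$. ∎

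*Proof of Theorem 2.* Decompose $\alpha$ into its nonzero primary components, with periods $m_p$ and indices $n_p$. Taking the product of the torsors from Lemma 8 gives
$$\operatorname{sd}(\alpha)\le\sum_p n_p\,b_K(m_p).$$
Since $\sum n_p\le\prod n_p=n$, Proposition 6 proves (a) and (b).

For (c), let $L/K$ be a separable splitting field of degree $n$. Then $\alpha$ is the boundary of a torsor under the $(n-1)$-dimensional torus $(R_{L/K}\mathbf G_m)/\mathbf G_m$. Apply Lemma 9 and Proposition 6(c). ∎

*Proof of Theorem 3.* Let $Y$ be a right $G$-torsor. We construct a morphism to $Y$ from a torsor under a torus of dimension at most $2r$, or of dimension $r$ if $G$ is quasi-split. Lemma 9 and Proposition 6 then finish the proof, because the orders of finite subgroups of $\mathrm{GL}_{2r}(\mathbf Z)$ are bounded in terms of $r$.

We use Steinberg's theorem: every torsor under a quasi-split adjoint semisimple group reduces to a maximal $K$-torus. See [St, Theorem 11.1], and [BS, §8.6] for imperfect fields.

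Let $Z$ be the centre of $G$. If $G$ is quasi-split, reduce $Y/Z$ to a maximal torus of $G/Z$. The inverse image of this reduction in $Y$ is a torsor under a maximal torus of $G$, as required.

In general, $G$ is the twist of a quasi-split group $G_0$ by a right $G_0^{\mathrm{ad}}$-torsor $E$. Thus $G/Z=\operatorname{Aut}(E)$ acts on $E$ on the left. Put
$$G'=\operatorname{Aut}_G(Y),\qquad E'=Y\times^GE.$$
The centre of $G'$ is again $Z$. The variety $E'$ is a right $G_0^{\mathrm{ad}}$-torsor with automorphism group $G'/Z$.

Choose reductions $P\subset E$ and $P'\subset E'$ to maximal tori of $G_0^{\mathrm{ad}}$. Their stabilizers $T\subset G$ and $T'\subset G'$ are maximal tori. The groups $T/Z$ and $T'/Z$ act simply transitively on $P$ and $P'$. Define
$$Q=\{(y,e)\in Y\times P:[y,e]\in P'\}.$$
The group $T'\times T$ acts on $Q$ by $(t',t)(y,e)=(t'yt^{-1},te)$, and the diagonal copy of $Z$ acts trivially.

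The map $Q\to P'\times P$ given by $(y,e)\mapsto([y,e],e)$ is equivariant and is a $Z$-torsor. It follows that $Q$ is a torsor under the torus $(T'\times T)/Z$, which has dimension at most $2r$. The projection $Q\to Y$ is the required morphism. ∎

## 5. Sharp lower bounds

Let $k$ be algebraically closed, let $p\ne\operatorname{char}k$ be prime, and put $F=k((t_1))\cdots((t_d))$. Its rank $d$ valuation ring $O$ is henselian with residue field $k$. Set
$$c_p=1\quad(p\text{ odd}),\qquad c_2=2,\qquad \mu=\mu_{p^\infty}(k).$$
For a finite abelian $p$-group, $\operatorname{rk}$ denotes the minimal number of generators.

Let $\bar F$ be an algebraic closure of $F$. Let $\Gamma$ be a Sylow pro-$p$ subgroup of $\operatorname{Aut}(\bar F/F)$, with fixed field $F'$. The Kummer characters of the $t_i$ identify $\Gamma$ with $\mathbf Z_p^d$; see [TW, Appendix A]. Since $\bar F^\times/\mu$ is uniquely $p$-divisible, $\operatorname{Br}F'=H^2(\Gamma,\mu)$.

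Given $\alpha\in\operatorname{Br}F$, represent $\alpha_{F'}$ by a $\mu$-valued cocycle $z$. Then
$$\omega_\alpha(\sigma,\tau)=z(\sigma,\tau)/z(\tau,\sigma)$$
is an alternating pairing on $\Gamma$ that depends only on $\alpha$. For such a pairing put $R(\omega)=\operatorname{rk}(\Gamma/\operatorname{rad}\omega)$, and use the same notation on open subgroups. Symbols are cup products of Kummer characters. Hence, for $n_i$ invertible in $k$,
$$\alpha=\sum_i(t_{2i-1},t_{2i})_{n_i}\quad\Longrightarrow\quad R(\omega_\alpha)=2\,\#\{i:p\mid n_i\}.\tag{3}$$

**Proposition 10.** If $\alpha\in\operatorname{Br}F$ is split by an abelian torsor of dimension $g$, then $R(\omega_\alpha)\le2c_pg$.

We will read $\omega_\alpha$ off a theta group and filter that group by monodromy. We need three lemmas.

**Lemma 11.** For every open subgroup $\Gamma_1\subset\Gamma$,
$$R(\omega)\le R(\omega|_{\Gamma_1})+2\operatorname{rk}(\Gamma/\Gamma_1).$$

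*Proof.* Put $f=\operatorname{rk}(\Gamma/\Gamma_1)$. By elementary divisors, $\Gamma_1$ contains a direct summand $\Gamma_0$ of $\Gamma$ of corank $f$. The number $R(\omega)$ is the rank of the image of $\Gamma\to\operatorname{Hom}(\Gamma,\mu)$. Restricting either variable to $\Gamma_0$ lowers this rank by at most $f$. The resulting image for $\Gamma_0$ is a subquotient of the image for $\Gamma_1$. ∎

**Lemma 12.** Let $A$ be an abelian variety over $F$. There is an open subgroup $\Gamma'\subset\Gamma$ such that $(\sigma-1)(\tau-1)=0$ on $V_pA$ for all $\sigma,\tau\in\Gamma'$.

*Proof.* Descend $A$ to a subfield of $F$ finitely generated over $k$. By de Jong's alteration theorem [dJ, Theorem 4.1], this subfield has a finite extension $F_0=k(S)\subset\bar F$ with the following properties:

- $S$ is smooth and projective;
- $A[p]$ is constant over $F_0$;
- $A$ extends to an abelian scheme outside a strict normal crossings divisor $D\subset S$.

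The valuation ring of $FF_0$ is henselian with residue field $k$. It therefore dominates the henselian local ring $\mathcal R$ of $S$ at a closed point. So an open subgroup of $\Gamma$ acts on $V_pA$ through $\pi_1(\operatorname{Spec}\mathcal R\setminus D)$.

Since $A[p]$ is constant, this fundamental group acts through its maximal pro-$p$ quotient. By Abhyankar's lemma that quotient is $\mathbf Z_p^e$, where $x_1\cdots x_e=0$ is a local equation of $D$.

Let $\gamma=(a_1,\dots,a_e)$ have positive integer entries. Map $\mathcal R$ to $k[[z]]$ by sending $x_i$ to $z^{a_i}$ and the remaining parameters to $0$. This sends a generator of pro-$p$ inertia to $\gamma$. Grothendieck's monodromy theorem for abelian varieties [SGA7, IX, 3.5–3.6] gives $(\gamma^N-1)^2=0$ on $V_pA$ for all sufficiently divisible $N$.

Choose a basis $\gamma_1,\dots,\gamma_e$ of $\mathbf Z^e$ with positive entries. Choose one $N$ that works for all $\gamma_i$ and all $\gamma_i\gamma_j$. The commuting operators $\nu_i=\gamma_i^N-1$ satisfy $\nu_i^2=0$ and
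$$0=(\nu_i+\nu_j+\nu_i\nu_j)^2=2\nu_i\nu_j.$$
For $\sigma\in N\mathbf Z_p^e$, the operator $\sigma-1$ is thus a linear combination of the $\nu_i$. Take $\Gamma'$ to be the preimage of $N\mathbf Z_p^e$. ∎

**Lemma 13.** Let an open subgroup $\Sigma\subset\Gamma$ act through a finite quotient on a $\mathbf Z_p$-lattice $M$ of rank $u$. Let
$$1\to\mu\to\mathcal N\to N\to1$$
be a $\Sigma$-equivariant central extension, with trivial action on $\mu$, where $N$ is a finite equivariant quotient of $M$. Then the image of $\Sigma$ in $\operatorname{Aut}\mathcal N$ is finite of rank at most $c_pu$.

*Proof.* Let $\Phi$ be the image of $\Sigma$ in $\mathrm{GL}(M)$. An element of $\ker(\Sigma\to\Phi)$ acts on $\mathcal N$ by $x\mapsto\chi(x)x$ for some $\chi\in\operatorname{Hom}(N,\mu)$. Since $\Sigma$ is abelian, $\chi$ is $\Phi$-invariant. The image is therefore finite, of rank at most
$$\operatorname{rk}\Phi+\dim_{\mathbf F_p}\operatorname{Hom}(M,\mu_p)^\Phi.\tag{4}$$

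Decompose $M\otimes\mathbf Q_p$ under the $p$-torsion subgroup $\Phi[p]$ into $u_0$ trivial and $s$ nontrivial irreducible representations. Each nontrivial one is $\mathbf Q_p(\zeta_p)$, with $\Phi[p]$ acting through a character. Hence $u=u_0+(p-1)s$, and faithfulness gives $\operatorname{rk}\Phi=\operatorname{rk}\Phi[p]\le s$.

The lattice $M$ has a $\Phi[p]$-stable filtration with $u_0$ quotients $\mathbf Z_p$ and $s$ quotients $\mathbf Z_p[\zeta_p]$. Each quotient has a one-dimensional space of invariant homomorphisms to $\mu_p$. So (4) is at most $u_0+2s\le c_pu$. ∎

*Proof of Proposition 10.* Let $X$ be an $A$-torsor of dimension $g$ that splits $\alpha$.

**Step 1: a projective representation.** By (1), $\alpha_{F'}$ is the obstruction class of a line bundle $L$ on $X_{\bar F}$ whose isomorphism class is $\Gamma$-invariant. Tensoring with a sufficiently ample bundle defined over $F$, we may assume that $L$ is ample. Then $\Gamma$ acts semilinearly on $\mathcal E=\operatorname{End}H^0(X_{\bar F},L)$, and the algebra $\mathcal E^\Gamma$ has class $\pm\alpha_{F'}$.

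We use the standard theory of theta groups [M, §§16, 20, 23]. Put $T=T_pA$ and $V=V_pA$, and fix a trivialization of $\mathbf Z_p(1)$. The bundle $L$ defines a nondegenerate $\Gamma$-invariant alternating form on $V$. Let $T^\#\supset T$ be the dual lattice.

The group scheme of translations preserving $L$ has order $h^0(L)^2$, and its $p$-primary part is $N=T^\#/T$. The elements of $p$-power order in the theta group of $L$ form a $\Gamma$-equivariant central extension
$$1\to\mu\to\mathcal H\to N\to1.$$
Up to sign, its commutator pairing is the nondegenerate pairing on $N$ induced by the form on $V$.

By nondegeneracy, the $k$-span of $\mathcal H$ in $\mathcal E$ is a matrix algebra $\operatorname{End}_k(H)$. Here $H$ is an irreducible representation of $\mathcal H$ of dimension $|N|^{1/2}$. The action of $\Gamma$ on this algebra is a homomorphism
$$\pi:\Gamma\to\mathrm{PGL}(H).$$

The centralizer of $\operatorname{End}_k(H)\otimes_k\bar F$ in $\mathcal E$ has degree prime to $p$, so it descends to a split algebra over $F'$. Therefore $\pm\alpha_{F'}$ is the class of $\pi$. In particular, $\omega_\alpha^{\pm1}(\sigma,\tau)$ is the scalar commutator of lifts of $\pi(\sigma)$ and $\pi(\tau)$ to $\mathrm{GL}(H)$.

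**Step 2: the filtration.** Take $\Gamma'$ as in Lemma 12, and put
$$W=\sum_{\sigma\in\Gamma'}(\sigma-1)V,\qquad w=\dim W.$$
Then $W$ is $\Gamma$-stable and $W\subset V^{\Gamma'}=W^\perp$. Let $M_1=T^\#\cap W$ and $M_2=T^\#\cap W^\perp$. The lattices $M_1$ and $M_2/M_1$ have ranks $w$ and $2g-2w$. The group $\Gamma$ acts on both through the finite quotient $\Gamma/\Gamma'$.

Let $N_i$ be the image of $M_i$ in $N$. We claim that $N_2$ is the annihilator of $N_1$. One inclusion is clear. For the other, suppose that $x\in T^\#$ pairs integrally with $M_1$. Since $M_1$ is saturated in $T^\#$, this functional extends to a functional $T^\#\to\mathbf Z_p$. The extension is given by pairing with some $x'\in T$, and then $x-x'\in M_2$. This proves the claim.

Let $\mathcal H_i\subset\mathcal H$ be the preimage of $N_i$. By the claim, $\mathcal H_1$ is abelian and its centralizer is $\mathcal H_2$.

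**Step 3: the rank estimate.** Let $\Gamma_1$ be the kernel of the action of $\Gamma$ on $\mathcal H_1$. Lemma 13, applied to $M_1$, gives
$$\operatorname{rk}(\Gamma/\Gamma_1)\le c_pw.$$

Choose a character $\chi$ of $\mathcal H_1$ with nonzero eigenspace $H_\chi\subset H$. Its stabilizer in $\mathcal H$ is $\mathcal H_2$. By Clifford's theorem, $H_\chi$ is an irreducible representation of $\mathcal N=\mathcal H_2/\ker\chi$. This group is a central extension of $N_2/N_1$ by $\mu$.

Let $\Gamma_2$ be the kernel of the action of $\Gamma_1$ on $\mathcal N$. Lemma 13, applied to $M_2/M_1$, gives
$$\operatorname{rk}(\Gamma_1/\Gamma_2)\le c_p(2g-2w).$$

Lifts of elements of $\pi(\Gamma_1)$ commute with $\mathcal H_1$, so they preserve $H_\chi$. By Schur's lemma, lifts of elements of $\pi(\Gamma_2)$ act on $H_\chi$ by scalars. Computing commutators on $H_\chi$ shows that $\Gamma_2\subset\operatorname{rad}(\omega_\alpha|_{\Gamma_1})$. Lemma 11 now yields
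$$R(\omega_\alpha)\le2\operatorname{rk}(\Gamma/\Gamma_1)+\operatorname{rk}(\Gamma_1/\Gamma_2)\le2c_pg.\tag{5}$$
∎

*Proof of Theorem 4.* Proposition 10 and (3) give $\operatorname{sd}(\alpha_r)\ge r/c_p$ over the Laurent series field. The same bound follows over the subfield $k(t_1,\dots,t_{2r})$.

For the upper bound, work over $k(t_1,\dots,t_{2r})$. By [AA, Theorem C], a cyclic class of degree $p$ is split by a genus one curve whenever the field carries an elliptic curve with $E[p]\cong\mathbf Z/p\times\mu_p$. Any elliptic curve over $k$ has this property. So a product of $r$ genus one curves splits $\alpha_r$.

If $p=2$, group the symbols in pairs. Each pair has index at most $4$, so it is split by a genus one curve [dJH]. Thus $\lceil r/2\rceil$ curves suffice. ∎

*Proof of Theorem 5.* Take $k=\mathbf C$ and $d=6$, so that the absolute Galois group of $F$ is $\widehat{\mathbf Z}^6$. The tensor products of symbol algebras in (3) are totally ramified division algebras over $F$ [TW]. They therefore have index $\prod n_i$, both over $F$ and over $\mathbf C(t_1,\dots,t_6)$. It suffices to rule out genus one splitting curves over $F$.

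If $p^2\mid n$ for an odd prime $p$, take
$$\alpha=(t_1,t_2)_{n/p}+(t_3,t_4)_p.$$
If $8\mid n$, take $p=2$ and
$$\alpha=(t_1,t_2)_{n/4}+(t_3,t_4)_2+(t_5,t_6)_2.$$
In both cases Proposition 10 and (3) give $\operatorname{sd}(\alpha)\ge2$.

The remaining case is $n=4n'$ with $n'>1$ odd. Take
$$\alpha=(t_1,t_2)_{2n'}+(t_3,t_4)_2,$$
and suppose that a torsor $X$ under an elliptic curve $E/F$ splits it. Apply the proof of Proposition 10 with $p=2$ and $g=1$. Here $R(\omega_\alpha)=4$, which excludes two possibilities.

- Suppose $w=0$. Then $\Gamma_1=\Gamma$, and the image $\Phi$ of $\Gamma$ in $\mathrm{SL}_2(\mathbf Q_2)$ is a finite abelian $2$-group. It has at most one involution, so it is cyclic. Now (4) and (5) give $R(\omega_\alpha)\le3$.
- Suppose $w=1$ and $\Gamma$ acts trivially on $W$. Then $\Gamma_2=\Gamma_1$, and (4) and (5) give $R(\omega_\alpha)\le2$.

Thus $w=1$ and $\Gamma$ acts nontrivially on the line $W$. The Galois action on $V_2E$ therefore has infinite image and is not unipotent.

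If $j=j(E)$ belonged to $O$, then $E$ would have good reduction over a finite extension. All its torsion would be rational there by Hensel's lemma, contradicting the infinite image. Hence $j\notin O$, and $E$ is the twist by a character $\psi$ with values in $\{\pm1\}$ of
$$E_0:\quad y^2+xy=x^3-\frac{36x+1}{j-1728}.$$
This curve has nodal reduction, with smooth locus $\mathbf G_m$. By Hensel's lemma it has an $F$-point of every order $N$. The determinant of the Galois action on $E_0[N]$ is trivial, so that action is unipotent. Since the action on $V_2E$ is not unipotent, $\psi\ne1$.

Choose $\sigma$ with $\psi(\sigma)=-1$. For odd $N$, the operator $\sigma-1$ is invertible on $E[N]$. It also annihilates $H^1(F,E[N])$, because $\sigma$ is central in the Galois group. Hence $H^1(F,E[N])=0$ for all odd $N$, and the order $P$ of $[X]$ is a power of $2$.

The map $X\to X/E[P]\cong E$ has degree $P^2$, and $E$ has an $F$-point. As in §2, it follows that $P^2\alpha=0$. This contradicts the fact that $\alpha$ has period $2n'$. ∎
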